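# A short proof of Waterman's theorem on the dimension of Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waterman proved the following. If a transcendental meromorphic function has a simply connected direct tract, and there are arbitrarily large annuli of a fixed modulus free of its singular values, then the points of the Julia set with bounded orbit form a set of Hausdorff dimension greater than 1. His proof rests on an extension of Wiman–Valiron theory. We give a short proof that uses only textbook facts, replacing that theory by one application of the sub-mean value inequality and one minimisation. The proof also allows the moduli of the annuli to tend to zero.

## 1. Introduction

Let $f$ be a transcendental meromorphic function in $\mathbb C$. Write $J(f)$ for its Julia set, $K(f)$ for the set of points with bounded orbit, and $\dim$ for Hausdorff dimension.

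A *direct tract* of $f$ is an unbounded domain $D$, with piecewise smooth boundary and unbounded complement, such that $f$ is holomorphic in $D$ and, for some $R>0$,
$$|f|>R\ \text{ in } D,\qquad |f|=R\ \text{ on }\partial D .$$
The *singular values* of $f|_D$ are its critical values and its asymptotic values along curves tending to $\infty$ in $D$. We write $A(r_1,r_2)=\{z:r_1<|z|<r_2\}$ and $\mathbb D(c,r)=\{z:|z-c|<r\}$.

### Previous results

Stallard [S] proved that $\dim J(f)>1$ for transcendental entire functions with a bounded set of singular values. Bergweiler, Rippon and Stallard [BRS] extended this to meromorphic functions with a logarithmic tract. For such functions, Barański, Karpińska and Zdunik [BKZ] proved that $\dim (J(f)\cap K(f))>1$. Waterman extended their result to tracts whose singular values may be unbounded.

**Theorem A** (Waterman [W, Theorem 1.1]). *Let $f$ be a transcendental meromorphic function with a simply connected direct tract $D$. Suppose there is $\lambda>1$ such that, for arbitrarily large $r$, the annulus $A(r/\lambda,\lambda r)$ contains no singular value of $f|_D$. Then $\dim (J(f)\cap K(f))>1$.*

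The only previous proof I know is the one in [W]. It constructs enlarged Wiman–Valiron discs using two growth lemmas from [BRS] that hold outside exceptional sets, Tsuji's estimate for harmonic measure, and the two-constants theorem. It then proves an asymptotic formula for $f$ on these discs and deduces a covering theorem. Finally it estimates the pressure of an iterated function system.

### What is new

The main contribution is a proof of Theorem A that uses no Wiman–Valiron asymptotics, exceptional sets, harmonic measure or pressure function. Lemmas 1 and 2 below replace all of Section 3 of [W], together with the results quoted there. No result of [W], [BRS] or [BKZ] is assumed. The same argument proves a somewhat stronger statement.

**Theorem.** *Let $f$ be a transcendental meromorphic function with a simply connected direct tract $D$. Suppose that the annuli $A(r_n/\lambda_n,\lambda_n r_n)$ contain no singular value of $f|_D$, where $\lambda_n>1$, $r_n\to\infty$ and*
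$$\log\lambda_n\cdot\log r_n\to\infty .$$
*Then $J(f)\cap D$ contains a compact forward invariant set of dimension greater than $1$. In particular, $\dim (J(f)\cap K(f))>1$.*

Theorem A is the case $\lambda_n=\lambda$.

Several ideas are borrowed. The iterated function system in Section 4 follows the scheme of [BKZ], as adapted in [W]. Logarithmic coordinates, and the use of Koebe's theorem in them, come from Eremenko and Lyubich [EL]. Lemma 1 is a weak form of the classical Carleman–Milloux–Beurling estimate, proved here by the familiar square root trick. In Lemma 2, the use of a point of maximum modulus goes back to Wiman, Valiron and Macintyre, and the minimisation plays the part of Borel's growth lemma.

### Tools

Besides basic function theory, including the three circles theorem for subharmonic functions, we use three textbook facts.

**(C)** (Carathéodory; see [D, Chapter 2].) If $\sum_{n\ge0}\alpha_n(w-c)^n$ has positive real part in $\mathbb D(c,d)$, then $|\alpha_n|\le 2d^{-n}\operatorname{Re}\alpha_0$ for $n\ge1$.

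**(K)** (Koebe, Bieberbach; see [D, Chapter 2].) If $g$ is univalent in $\mathbb D(w,\ell)$, then its image contains a disc of radius $\ell|g'(w)|/4$, and $|g''(w)/g'(w)|\le 4/\ell$.

**(F)** (See [F, Proposition 9.7].) Let $g_1,\dots,g_m$ be contractions of a closed disc into itself, with pairwise disjoint images. Suppose that $|g_i(w)-g_i(w')|\ge\beta_i|w-w'|$ for all $w,w'$, where $\beta_i>0$ and $\sum\beta_i>1$. Then the non-empty compact set $\Lambda$ with $\Lambda=\bigcup g_i(\Lambda)$ has $\dim\Lambda>1$.

Call a holomorphic function $g$ *almost affine* on a closed disc $\Delta$ with centre $c$ if $g'(c)\ne0$ and $|g'-g'(c)|\le\frac12|g'(c)|$ on $\Delta$. Integration along segments then gives
$$\tfrac12|g'(c)|\,|w-w'|\le|g(w)-g(w')|\le\tfrac32|g'(c)|\,|w-w'|\qquad(w,w'\in\Delta).\tag{1}$$

## 2. Logarithmic coordinates

We may assume that $0\notin D$. Otherwise, replace $R$ by $|f(0)|$ and $D$ by a component of the non-empty set $\{z\in D:|f(z)|>|f(0)|\}$. This component is simply connected by the minimum principle, and no new singular values appear.

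Let $L$ be a branch of $\log f$ in $D$, and put
$$T=\exp^{-1}(D),\qquad F(w)=L(e^w)\quad(w\in T).$$
Then $F$ is $2\pi i$-periodic and $\exp\circ F=f\circ\exp$. Since $D$ is simply connected and omits $0$, the exponential maps each component of $T$ conformally onto $D$. So these components are simply connected, and $T$ contains no closed vertical segment of length $2\pi$. In particular,
$$d(w):=\operatorname{dist}(w,\mathbb C\setminus T)\le\pi .$$

The function $v$ equal to $\log(|f|/R)$ in $D$ and to $0$ elsewhere is continuous and subharmonic in $\mathbb C$. Put
$$u(w)=v(e^w),\qquad B(x)=\max_{\operatorname{Re}w=x}u(w).$$
Thus $u=\operatorname{Re}F-\log R>0$ in $T$, and $u=0$ outside $T$. By the maximum principle and the three circles theorem, $B$ is non-decreasing and convex. It is positive for large $x$.

## 3. A disc on which $F$ is almost affine

**Lemma 1.** *For every $w\in T$,*
$$u(w)\le\tfrac89\,B\big(\operatorname{Re}w+17\,d(w)\big).$$

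*Proof.* Write $d=d(w)$ and choose $w_*\notin T$ with $|w-w_*|=d$. The component of $T$ containing $w$ is simply connected, so it carries a branch of $\zeta\mapsto\sqrt{\zeta-w_*}$. Let $W$ be the image of this branch, and let $s_0$ be the image of $w$. Then $|s_0|=\sqrt d$ and $W\cap(-W)=\emptyset$.

Put $U(s)=u(w_*+s^2)$ for $s\in W$, and $U=0$ elsewhere. This function is continuous, non-negative, and harmonic where it is positive. Hence it is subharmonic.

The disc $\mathbb D(s_0,3\sqrt d)$ has area $9\pi d$ and lies in $\mathbb D(0,4\sqrt d)$. The set $W$ covers at most half of the latter disc, that is, an area of at most $8\pi d$. On that disc we have $|w_*+s^2-w|\le17d$, and so $U\le B(\operatorname{Re}w+17d)$. The sub-mean value inequality on $\mathbb D(s_0,3\sqrt d)$ gives
$$u(w)=U(s_0)\le\frac{8\pi d}{9\pi d}\,B(\operatorname{Re}w+17d).\qquad\square$$

Since $17\pi<54$, Lemma 1 gives
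$$B(x-54)\le\tfrac89B(x)\qquad(x\in\mathbb R).\tag{2}$$
Consequently there is $\kappa>0$ such that
$$B(x)\ge e^{\kappa x}\qquad\text{for all large }x.\tag{3}$$

**Lemma 2.** *For every sufficiently large $t$ there is $c\in T$ such that, with*
$$x=\operatorname{Re}c,\qquad M=B(x),\qquad a=|F'(c)|,\qquad\delta=M^{-1/3},$$
*the following hold.*

* (a) *$u(c)=M$ and $t\le x\le t+B(t)^{-1/8}$.*
* (b) *$a\ge M/486$.*
* (c) *The disc $\Delta=\overline{\mathbb D(c,\delta)}$ lies in $T$, and $F$ is almost affine on $\Delta$.*

*Proof.* (a) Let $x$ minimise $y+B(y)^{-1/8}$ over $y\ge t$. Choose $c$ with $\operatorname{Re}c=x$ and $u(c)=B(x)$. Comparison with $y=t$ gives (a).

(b) By (2) and convexity, $u(c-h)\le B(x-h)\le(1-h/486)M$ for $0<h<54$. Letting $h\to0$ gives $\operatorname{Re}F'(c)\ge M/486$.

(c) Let $d=d(c)$. By Lemma 1, $B(x+17d)\ge\frac98M$. Comparison with $y=x+17d$ therefore gives
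$$17d\ge\big(1-(8/9)^{1/8}\big)M^{-1/8}.$$
As $t\to\infty$ we have $M\to\infty$, so $\delta/d\to0$. In particular $\Delta\subset T$ for large $t$. Apply (C) to $F-\log R$ in $\mathbb D(c,d)$. For $w\in\Delta$ we get
$$|F'(w)-F'(c)|\le\sum_{n\ge2}\frac{2nM\delta^{n-1}}{d^n}=O\Big(\frac{M\delta}{d^2}\Big)=O(M^{11/12}).$$
By (b), this is at most $a/2$ for large $t$. $\square$

The essential consequence is that $a\delta^2\ge M^{1/3}/486$ is large.

## 4. Proof of the Theorem

Shrinking the annuli, we may assume that $\lambda_n\le2$. Put
$$t=\log r_n,\qquad\ell=\tfrac12\log\lambda_n,\qquad C=2\pi e^{8\pi/\ell},$$
and take $c,x,M,a,\delta,\Delta$ from Lemma 2. Everything below is asserted for sufficiently large $n$.

By hypothesis $1/\ell=o(t)$, while $M\ge B(t)\ge e^{\kappa t}$ by (3). Hence
$$x-t+\delta\le\ell/10\qquad\text{and}\qquad C\le M^{1/4}.\tag{4}$$
(For Theorem A, $\ell$ and $C$ are simply constants.) In particular, $\Delta$ lies in the smaller of the two strips
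$$S'=\{w:|\operatorname{Re}w-t|\le\ell\},\qquad S=\{w:|\operatorname{Re}w-t|<2\ell\}.$$

### Step 1. Two inverse branches

Put $q=F(c)$ and $\rho=a\delta/4$. By Lemma 2(b), $\rho\ge M^{2/3}/1944$. By (1), $F$ is injective on $\Delta$ and $|F-q|\ge2\rho$ on $\partial\Delta$. By Rouché's theorem, $F$ therefore has an inverse branch
$$G:\mathbb D(q,2\rho)\to\Delta .$$

On the line $\operatorname{Re}w=x$, the function $u$ takes the values $0$ and $M$. Since $0<x-\log R<M$ by (3), there is $\zeta\in T$ with
$$\operatorname{Re}\zeta=\operatorname{Re}F(\zeta)=x .$$
The annulus $\exp S=A(r_n/\lambda_n,\lambda_nr_n)$ contains no singular value of $f|_D$ and does not meet $f(\partial D)$. So the local inverse of $F$ sending $F(\zeta)$ to $\zeta$ continues along every path in $S$, with values in $T$. The monodromy theorem gives a holomorphic map
$$H:S\to T,\qquad F\circ H=\mathrm{id},\qquad H(F(\zeta))=\zeta .$$
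This map is univalent, and $T$ contains no disc of radius greater than $\pi$. So (K) yields
$$|H'|\le4\pi/\ell\le C\quad\text{and}\quad|H''/H'|\le4/\ell\qquad\text{on }S'.\tag{5}$$

### Step 2. A chain of preimages of $c$ modulo $2\pi i$

For $j\in\mathbb Z$ put
$$p_j=H(c+2\pi ij),\qquad b_j=|H'(c+2\pi ij)|.$$
By (5), $|H'|\le e^{8\pi/\ell}b_j$ on the segment from $c+2\pi ij$ to $c+2\pi i(j+1)$. Hence
$$|p_{j+1}-p_j|\le Cb_j\le C^2\le\rho/2,\tag{6}$$
where the last inequality follows from (4).

Some point $c+2\pi ij$ is within distance $\pi$ of $F(\zeta)$. For this $j$, (3), (4) and (5) give
$$\operatorname{Re}p_j\le x+\pi C<M+\log R=\operatorname{Re}q .$$
On the other hand, $\operatorname{Re}p_j\to+\infty$ as $|j|\to\infty$. Indeed, the points $e^{p_j}$ lie in the set $\{z\in D:|f(z)|=e^x\}$. This set is closed in $\mathbb C$, so $L$ is bounded on its bounded subsets, whereas $L(e^{p_j})=c+2\pi ij\to\infty$.

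Thus the chain $(p_j)$ crosses the strip $0\le\operatorname{Re}(w-q)\le\rho$. Let $j_0$ be the last index with $p_{j_0}$ to the left of this strip, and let $j_1$ be the first later index with $p_{j_1}$ to its right. By (6),
$$\rho\le\sum_{j_0\le j<j_1}|p_{j+1}-p_j|\le\frac\rho2+C\sum_{j_0<j<j_1}b_j .$$

Let $I$ be the finite set of pairs $(j,k)\in\mathbb Z^2$ such that $j_0<j<j_1$ and $p_j+2\pi ik$ lies in the square $q+[0,\rho]+i[0,\rho]$. Each $j$ with $j_0<j<j_1$ occurs in at least $\lfloor\rho/(2\pi)\rfloor\ge\rho/7$ pairs. Therefore
$$\sum_{(j,k)\in I}\frac{b_j}{3a}\ \ge\ \frac1{3a}\cdot\frac\rho7\cdot\frac\rho{2C}\ =\ \frac{a\delta^2}{672\,C}\ >\ 1,\tag{7}$$
because $a\delta^2\ge M^{1/3}/486$ and $C\le M^{1/4}$.

### Step 3. The contractions

For $(j,k)\in I$ and $w\in\Delta$ put
$$h_{jk}(w)=H(w+2\pi ij)+2\pi ik,\qquad\text{so that}\quad F(h_{jk}(w))=w+2\pi ij .$$
By (4) and (5), $|h_{jk}'/h_{jk}'(c)-1|\le e^{4\delta/\ell}-1\le e^{2/5}-1<\frac12$ on $\Delta$. So $h_{jk}$ is almost affine on $\Delta$, and
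$$|h_{jk}-q|\le\sqrt2\,\rho+\tfrac32C\delta<2\rho\qquad\text{on }\Delta.$$
We may therefore define
$$g_{jk}=G\circ h_{jk}:\Delta\to\Delta .$$
Applying (1) to $F$ and to $h_{jk}$ gives
$$\frac{b_j}{3a}|w-w'|\le|g_{jk}(w)-g_{jk}(w')|\le\frac{3C}a|w-w'|\le\frac12|w-w'| .$$

The images $g_{jk}(\Delta)$ are pairwise disjoint. To see this, suppose that $g_{jk}(w)=g_{j'k'}(w')$. Applying $F$ gives $h_{jk}(w)=h_{j'k'}(w')$, and applying it again gives $w+2\pi ij=w'+2\pi ij'$. Since $\delta<\pi$, we get $j=j'$ and $w=w'$, and then $k=k'$.

Now fix $n$ so large that all the above holds. By (7) and (F), the attractor $\Lambda\subset\Delta$ of the maps $g_{jk}$, $(j,k)\in I$, has $\dim\Lambda>1$.

### Step 4. Return to $f$

Let $X=\exp\Lambda$. Since $\exp$ is locally bi-Lipschitz, $\dim X>1$. From $f\circ\exp=\exp\circ F$ we obtain
$$f\circ\exp\circ g_{jk}=\exp\circ h_{jk},\qquad f^2\circ\exp\circ g_{jk}=\exp .$$
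Hence $X\cup f(X)$ is a compact forward invariant subset of $D$. In particular it lies in $K(f)$.

Let $z\in X$ and $m\ge1$. Then $z=\exp g(w)$, where $w\in\Lambda$ and $g$ is a composition of $m$ of the maps $g_{jk}$. Differentiating $f^{2m}\circ\exp\circ g=\exp$ gives
$$|(f^{2m})'(z)|=\frac{|e^{w-g(w)}|}{|g'(w)|}\ge2^me^{-2\delta}.$$
So at $z$ the iterates $f^{2m}$ are bounded and their derivatives are unbounded. They cannot form a normal family near $z$, and thus $z\in J(f)$.

It follows that $X\cup f(X)\subset J(f)\cap K(f)$. This proves the Theorem, and with it Theorem A. $\blacksquare$
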